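# Dirichlet heat kernel estimates for subordinate Brownian motions with Gaussian components in arbitrary bounded open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a subordinate Brownian motion with a Gaussian component whose jump part has scaling order strictly between $0$ and $2$. An example is the process generated by $\Delta+\Delta^{\alpha/2}$. We prove sharp two-sided estimates for the transition density of $X$ killed on leaving an arbitrary bounded open set. No regularity, connectedness or capacity condition is imposed on the set. The estimates are given in terms of killed Brownian motion and mean exit times, and they lose no constant in the Gaussian exponent. For $d\ge3$ we also obtain sharp Green function estimates.

## 1. Introduction

The transition density $p_D(t,x,y)$ of a Markov process killed on leaving an open set $D$ is the fundamental solution of the corresponding heat equation with zero exterior condition. It determines the Green function, the exit distribution and the spectrum. It is rarely explicit, so one looks for two-sided estimates.

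For Brownian motion such estimates are known in Lipschitz domains [V] and in inner uniform domains [GS]. For purely discontinuous processes of stable type they are known in $\kappa$-fat sets [BGR, CKS2], and the boundary Harnack principle for the fractional Laplacian holds in every open set [BKK].

Much less is known when a Gaussian part and jumps are both present. Chen, Kim and Song [CKS1, CKS3] and Bae and Kim [BK] estimated $p_D$ in $C^{1,1}$ open sets. Green functions in such sets were treated in [CKSV, KSV]; see [CW] for recent work on the boundary Harnack principle. In a $C^{1,1}$ set the boundary decay is that of Brownian motion. In a rough set the jumps may cross obstacles that stop the Brownian part, and which of the two dominates depends on the point and on the scale.

In this paper we remove every assumption on the boundary. We first describe the setting.

Let $W$ be a Brownian motion in $\mathbb R^d$ with density $\Gamma_s(z)=(4\pi s)^{-d/2}e^{-|z|^2/4s}$. Let $S_t=t+T_t$ be an independent subordinator, where $T$ has no drift and has Laplace exponent $\phi(\lambda)=\int(1-e^{-\lambda s})\mu(ds)$. The process $X_t=W_{S_t}$ has generator $\Delta-\phi(-\Delta)$ and Lévy density $j(|z|)=\int\Gamma_s(z)\mu(ds)$. We assume that there are $0<\delta_1\le\delta_2<1$ and $C\ge1$ such that
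$$C^{-1}\theta^{\delta_1}\le\frac{\phi(\theta\lambda)}{\phi(\lambda)}\le C\theta^{\delta_2},\qquad \lambda,\theta\ge1.\tag{A}$$

For an open set $U$, let $\tau_U$ and $\tau^0_U$ be the exit times of $X$ and $W$, and let $G_U$ and $G^0_U$ be their Green functions. Let $P^U_s(u,v)$ be the transition density of $W$ killed on leaving $U$, and put $m^0_U(u)=\mathbb E_u\tau^0_U$. For the set $D$ under study we write $P_s=P^D_s$, $m^0=m^0_D$ and
$$m(x)=\mathbb E_x\tau_D,\qquad m(x,r)=\mathbb E_x\tau_{D\cap B(x,r)}.$$
The notation $\rho\prec r$ means $\rho\in\{r,r/2,r/4,\dots\}$.

**Definition 1.1.** (1) For $x\in D$ and $r>0$, let $\Phi^r_x$ be the finite measure on $D$ given by
$$\Phi^r_xf=f(x)+\sum_{\rho\prec r}m(x,\rho)\,j(\rho)\int_{D\cap B(x,\rho)}f(u)\,du .$$
(2) Let $\kappa=\frac{1-\delta_2}{20(d+2)}$. Given $t>0$, put $w=t^{1/2+\kappa}$ and $J(u,v)=j(|u-v|\vee w)$. Define $K_0(s)=P_s$ and
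$$K_{n+1}(s,u,v)=\int_0^s\!\!\int_D\!\int_DP_{s'}(u,z)\,J(z,z')\,K_n(s-s',z',v)\,dz\,dz'\,ds' .$$

Thus $K_n$ describes killed Brownian motion interrupted by $n$ jumps. The following is our first main result.

**Theorem 1.2.** *Let $d\ge1$ and assume (A). Let $D\subset\mathbb R^d$ be any open set that has diameter at most $R_0$ and contains a ball of radius $r_0$. There is $t_0>0$ such that the following hold for all $x,y\in D$.*

*(1) For $0<t\le t_0$,*
$$p_D(t,x,y)\asymp\iint\Phi^w_x(du)\,\big(K_0+K_1+K_2\big)(t,u,v)\,\Phi^w_y(dv).$$

*(2) For $t\ge t_0$, $\;p_D(t,x,y)\asymp e^{-\lambda_1t}m(x)m(y)$, where $-\lambda_1$ is the top eigenvalue of the generator of the killed process.*

*The time $t_0$ and the comparison constants depend only on $d,\phi,R_0,r_0$.*

Part (2) is intrinsic ultracontractivity, which is known [G]; it is included for completeness. Part (1) says that a typical path leaves a small neighbourhood of $x$, moves as a killed Brownian motion with at most two jumps, and enters a small neighbourhood of $y$. All the jumps needed near the endpoints are accounted for by $\Phi^w_x$ and $\Phi^w_y$. The same function appears in the upper and the lower bound, with no change of constants in time or space.

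The second main result concerns the Green function.

**Theorem 1.3.** *Let $d\ge3$ and assume (A). Let $D\subset\mathbb R^d$ be any open set of diameter at most $R_0$. For $x,y\in D$ with $r=|x-y|>0$,*
$$G_D(x,y)\asymp\iint\Phi^{r/2}_x(du)\,G^0_D(u,v)\,\Phi^{r/2}_y(dv)+\int_r^{2R_0}m(x,\rho)\,m(y,\rho)\,j(\rho)\,\frac{d\rho}{\rho},$$
*with constants depending only on $d,\phi,R_0$.*

Some Brownian input is unavoidable in an arbitrary open set, since $p_D(t,x,y)\gtrsim P_t(x,y)$ for $t\le t_0$. The only other input is the function $m(x,\cdot)$, and it is governed by Brownian exit times. Indeed, we show in Proposition 2.5 that
$$m(x,r)\asymp m^0_{U}(x)+\sum_{\rho\prec r}m(x,\rho)\,j(\rho)\int_{D\cap B(x,\rho)}m^0_{U}(u)\,du,\qquad U=D\cap B(x,r).\tag{1.1}$$
For small $r$ the term $\rho=r$ is negligible, so (1.1) is a recursion over scales.

**Example 1.4.** Let $\phi(\lambda)=\lambda^{\alpha/2}$ and $d\ge3$. In (1) and (2) we fix $t\le t_0$, let $\varepsilon\to0$, and use Lemma 3.1.

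(1) The term $K_2$ cannot be omitted. Let $D=B(0,1)\cup B(z,\varepsilon)$ with $|z|=3$. Then $p_D(t,z,z)\asymp\varepsilon^4$, while the contribution of $K_0+K_1$ is exponentially small.

(2) The measures $\Phi$ cannot be omitted. Let $D=B(0,1)\setminus\partial B(0,\varepsilon)$ and $|y|=1/2$. Then $\sum_nK_n(t,0,y)\lesssim\varepsilon^2$, while (1.1) gives $p_D(t,0,y)\gtrsim\varepsilon^{2-\alpha}$.

(3) Let $D$ be the intersection of $B(0,1)$ with a circular cone whose positive harmonic function vanishing on the boundary has degree $\beta>2$. Let $x,y$ lie on the axis with $4|x|\le|y|\le1/2$. The standard Brownian estimates in a cone and (1.1) give $m(x,\rho)\asymp(\rho\wedge|x|)^2$, and Theorem 1.3 becomes
$$G_D(x,y)\asymp|x|^\beta|y|^{2-d-\beta}+|x|^2|y|^{2-d-\alpha}.$$
So $G_D$ is not comparable with $G^0_D$, in contrast with the $C^{1,1}$ case.

Condition (A) excludes jump parts of order exactly $2$, which [BK] treats in $C^{1,1}$ sets. We make no claim about that case.

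The proofs start from the description of the killed process as a resurrected subordinate killed Brownian motion, due to Song and Vondraček [SV]. In Section 2 we show that a resurrection near $x$ can be replaced, up to a constant, by a single jump to a uniformly distributed point of a ball around $x$. In Section 3 we combine this with regularity of $p_D$ in time, which we derive from an inequality of Sağlam [S]. Section 4 treats the Green function.

We assume without loss of generality that $R_0\ge1$. The constants implicit in $\lesssim$ and $\asymp$ depend only on $d,\phi,R_0$, and in Section 3 also on $r_0$. All radii are at most $100R_0$. Kernels are composed as integral operators, $I$ is the identity, and $\nu\Pi\nu'=\iint\nu(du)\Pi(u,v)\nu'(dv)$ for measures $\nu,\nu'$. Functions on an open set are extended by zero unless stated otherwise.

## 2. Boundary estimates in arbitrary open sets

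In this section $x\in D$ is fixed, $D_\rho=D\cap B(x,\rho)$ and $\tau_\rho=\tau_{D_\rho}$.

### 2.1. Preliminaries

Put $\eta(\rho)=\rho^2\phi(\rho^{-2})$. Since $\phi(\lambda)\asymp\tilde\phi(\lambda):=\int(1\wedge\lambda s)\mu(ds)$, we have $\eta(\rho)\asymp\int(s\wedge\rho^2)\mu(ds)$. By (A),
$$\eta(\rho)\lesssim\rho^{2-2\delta_2},\qquad\sum_{\rho\prec r}\eta(\rho)\lesssim\eta(r).\tag{2.1}$$

**Lemma 2.1.** *There is $L>1$ such that the intervals $E_\rho=(\rho_*,L\rho_*]$, where $\rho_*=\rho^2\wedge L^{-1}$, satisfy $\mu(E_\rho)\asymp\phi(\rho^{-2})$. Moreover,*
$$j(\rho)\asymp\rho^{-d}\phi(\rho^{-2})\asymp\int_{E_\rho}\Gamma_s(z)\mu(ds),\qquad|z|\le2\rho.\tag{2.2}$$

*Proof.* Let $\lambda\ge M>1$. The range $s\le1/(M\lambda)$ contributes at most $M^{-1}\tilde\phi(M\lambda)\lesssim M^{\delta_2-1}\tilde\phi(\lambda)$ to $\tilde\phi(\lambda)$. The range $s>M/\lambda$ contributes at most $\tilde\phi(\lambda/M)\lesssim M^{-\delta_1}\tilde\phi(\lambda)$. For large $M$ the remaining interval therefore has $\mu$-measure at least $\tilde\phi(\lambda)/2$. Take $L=M^2$. The bound $\mu(E_\rho)\le\tilde\phi(1/\rho_*)$ is clear.

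This gives the second comparison in (2.2) and the lower bound for $j$. The upper bound follows from $\Gamma_s(z)\lesssim|z|^{-d}(1\wedge s|z|^{-2})$. ∎

Since $S_t\ge t$, the density of $X_t$ is at most $(4\pi t)^{-d/2}$. By the Markov property, if $U$ lies in a ball of radius $\rho$, then $\mathbb E_u\tau_U\lesssim\rho^2$, and for $t\ge2\rho^2$,
$$\mathbb P_u(\tau_U>t)+\rho^d\sup_vp_U(t,u,v)\lesssim\rho^{-2}e^{-ct/\rho^2}\,\mathbb E_u\tau_U.\tag{2.3}$$
The same holds for $W$.

Next, as in [BKK], apply Dynkin's formula to a smooth nonnegative function that vanishes at $x$ and equals $1$ outside $B(x,\rho)$. We may choose it so that the generator maps it to a function bounded by $c\rho^{-2}$. This gives the first of the following inequalities, and the strong Markov property then gives the second:
$$\mathbb P_x(X_{\tau_\rho}\in D)\lesssim\rho^{-2}m(x,\rho),\qquad m(x,2\rho)\lesssim m(x,\rho).\tag{2.4}$$

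We write $X^V$ for $X$ killed on leaving $V$.

**Lemma 2.2.** *Let $h$ be excessive for $X^V$, and let $B$ be a ball of radius $\rho$. Then*
$$h(u)\gtrsim j(\rho)\,\mathbb E_u[\tau_{V\cap B}]\int_Bh,\qquad u\in V\cap B.$$

*Proof.* Mark each jump $z$ of $X$ independently with probability $j(2\rho)1_{\{|z|<2\rho\}}/j(|z|)$. The time $\zeta$ of the first marked jump is exponential with rate $q\lesssim\rho^{-2}$. Put $\tau=\tau_{V\cap B}$. By optional stopping and the Lévy system formula,
$$h(u)\ge\mathbb E_u[h(X_\zeta);\zeta\le\tau]\ge j(2\rho)\,\mathbb E_u[\tau\wedge\zeta]\int_Bh.$$
Since $\mathbb P_u(\zeta\le\tau)=q\,\mathbb E_u[\tau\wedge\zeta]$, we have $\mathbb E_u\tau\le(1+c\rho^2q)\,\mathbb E_u[\tau\wedge\zeta]$. ∎

Let $\vartheta(s)$ be the probability that $s$ lies in the range of $S$. Because $S$ has drift one, $\vartheta$ is continuous and strictly positive on $[0,\infty)$, and it is the density of the potential measure of $S$. Moreover, $S$ jumps over the level $s$ with probability $1-\vartheta(s)=\int_0^s\vartheta(s-r)\mu((r,\infty))dr$; see [B, Section III.2]. From this and the strong Markov property,
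$$1-\vartheta(s)\le\int(s\wedge r)\mu(dr),\qquad\vartheta(s+s')\ge\vartheta(s)\vartheta(s').\tag{2.5}$$

Call a jump of $S$ at a time $\sigma\le\tau_U$ *$U$-bad* if $W$ leaves $U$ during $[S_{\sigma-},S_\sigma]$. Every exit of $X$ from $U$ by a jump is $U$-bad. Before the first $U$-bad jump, $X^U$ coincides with the subordinate killed Brownian motion, whose Green function is
$$\hat G_U=\int_0^\infty P^U_s\,\vartheta(s)\,ds\le G^0_U.$$
The $U$-bad jumps from $u\in U$ to $v\in U$ have intensity
$$N_U(u,v)=\int\big(\Gamma_s(u-v)-P^U_s(u,v)\big)\mu(ds)\in[0,j(|u-v|)].$$

Suppose that $U$ lies in a ball of radius $\rho$. Starting from $z$, a $U$-bad jump occurs with probability $\mathbb E_z[1-\vartheta(\tau^0_U)]$. This is bounded away from $1$ by (2.3), and it is at most $c\,\eta(\rho)$ by (2.5) and Jensen's inequality. The strong Markov property gives
$$\sup_z\mathbb E_z[\text{number of $U$-bad jumps}]\lesssim\eta(\rho).\tag{2.6}$$
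Decomposing the path at its bad jumps, we obtain (compare [SV])
$$G_U=\sum_{n\ge0}(\hat G_UN_U)^n\hat G_U=\hat G_U+G_UN_U\hat G_U.\tag{2.7}$$

We record two more facts. By (2.5), $P^U_s\hat G_U\le\vartheta(s)^{-1}\hat G_U$. Also $\hat G_U1(u)\gtrsim\mathbb E_u[\tau^0_U\wedge1]\gtrsim m^0_U(u)$.

Finally, suppose that $g\ge0$ is harmonic in $D_{2\rho}$ for $W$ killed on leaving $D$. Its extension by zero has the sub-mean value property in $B(x,2\rho)$, so
$$\sup_{B(x,\rho)}g\lesssim\rho^{-d}\int_{B(x,2\rho)}g.\tag{2.8}$$

### 2.2. Upper bounds

**Lemma 2.3.** *Let $U=D_r$ and $\rho\prec r$. Under $\mathbb P_x$, the expected number of $U$-bad jumps that occur in $[\tau_{\rho/2},\tau_\rho]$ and land in $D_{2\rho}$ is at most $c\,m(x,\rho)\phi(\rho^{-2})$. Consequently, for $g\ge0$ on $U$,*
$$G_UN_Ug(x)\lesssim\sum_{\rho\prec r}m(x,\rho)\phi(\rho^{-2})\sup_{B(x,\rho)}g.$$

*Proof.* The jumps in question are $D_\rho$-bad. By (2.4) and (2.6), the expected number of those that occur strictly after $\tau_{\rho/4}$ is at most $c\rho^{-2}m(x,\rho)\eta(\rho)$.

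If one of them occurs at time $\tau_{\rho/4}$, it goes from $\overline{B(x,\rho/4)}$ to $B(x,2\rho)\setminus B(x,\rho/2)$. By the Lévy system formula, this has probability at most $c\,m(x,\rho)j(\rho)\rho^d$. The first claim now follows from (2.2).

For the second claim, note that a jump at time $\sigma<\tau_U$ satisfies $\tau_{\rho/2}\le\sigma<\tau_\rho$ for some $\rho\prec r$, and it then lands in $D_\rho$. ∎

### 2.3. Lower bounds

**Lemma 2.4.** *Let $U=D_r\subset V\subset D$, with $V$ open. Let $g\ge0$ be a function on $V$ with $P^V_sg\lesssim g$ for $s\le1$. Let $h$ be excessive for $X^U$, and suppose that $g\le h$ on $U$ and $G_UN_V(1_Ug)(x)\le h(x)$. Then $\Phi^r_xg\lesssim h(x)$.*

*Proof.* For $\rho\prec r$, use (2.2) and write $\Gamma_s=(\Gamma_s-P^V_s)+P^V_s$. This gives
$$m(x,\rho)j(\rho)\int_{D_\rho}g\lesssim G_U\Big[\int_{E_\rho}(\Gamma_s-P^V_s)(1_Ug)\,\mu(ds)\Big](x)+\phi(\rho^{-2})\,G_{D_\rho}h(x).$$
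The intervals $E_\rho$ have bounded overlap. So the first terms sum to at most $c\,G_UN_V(1_Ug)(x)\le c\,h(x)$.

In the second term, split the time integral defining $G_{D_\rho}$ at $A\rho^2$, where $A\ge2$. Use excessivity before that time, and (2.3) and Lemma 2.2 after it:
$$\phi(\rho^{-2})G_{D_\rho}h(x)\lesssim A\eta(\rho)h(x)+e^{-cA}j(\rho)\,m(x,\rho)\int_{D_\rho}h\lesssim\big(A\eta(\rho)+e^{-cA}\big)h(x).$$
With $A=2+\eta(\rho)^{-1/2}$, the right side is at most $c\,\eta(\rho)^{1/2}h(x)$. This is summable by (2.1). ∎

**Proposition 2.5.** *Let $r\le R_0$ and $U=D_r$. Then $m(x,r)\asymp\Phi^r_xm^0_U$; that is, (1.1) holds.*

*Further, let $f\ge0$ be bounded and vanish outside $D$. Put $h(u)=\mathbb E_uf(X_{\tau_U})$ and $g(u)=\mathbb E_uf(W_{\tau^0_U})$, so that $h=g=f$ outside $U$. Put $J_rf(x)=\int j(|v-x|\vee r)f(v)dv$. Then*
$$h(x)\lesssim\Phi^r_xg+m(x,r)\Big(\phi(r^{-2})\sup_{B(x,2r)}f+J_rf(x)\Big),\tag{2.9}$$
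$$\Phi^r_xg+m(x,r)J_rh(x)\lesssim h(x)+e^{-c/r^2}m(x,r)\|f\|_\infty.\tag{2.10}$$

*Proof.* Lemma 2.4, applied with $V=U$ to the pair $\hat G_U1$, $G_U1$, gives $\Phi^r_xm^0_U\lesssim m(x,r)$.

For the converse, note that $m^0_U$ satisfies (2.8) for $\rho\le r/2$ up to an additive error $c\rho^2$, and that $m^0_U\lesssim r^2$. So (2.7), Lemma 2.3 and (2.1) give
$$m(x,r)\le c\,\Phi^r_xm^0_U+c\,\eta(r)\,m(x,r).$$
For small $r$ the last term can be absorbed. Other values of $r$ reduce to this case by (2.4).

Now put $\hat g(u)=\mathbb E_u[f(W_{\tau^0_U})\vartheta(\tau^0_U)]$ for $u\in U$. This is the contribution to $h(u)$ of the paths with no $U$-bad jump. Decomposing at the last bad jump gives
$$h=\hat g+G_UN_U\hat g+\mathbb E_\cdot[f(X_{\tau_U});\text{ the exit is by a jump}]\quad\text{on }U.$$
We have $\hat g\le g$. Bound the second term by Lemma 2.3, using (2.8) for $\rho\le r/2$ and $g\le\sup_{B(x,2r)}f$ for $\rho=r$. In the third term, use Lemma 2.3 for jumps landing in $B(x,2r)$ and the Lévy system formula for the others. This proves (2.9).

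By (2.5), $P^U_s\hat g\le\hat g/\vartheta(s)$. So Lemma 2.4 gives $\Phi^r_x\hat g\lesssim h(x)$. By (2.3), on $U$,
$$g\lesssim\hat g+\|f\|_\infty\mathbb P_\cdot(\tau^0_U>1)\lesssim\hat g+e^{-c/r^2}\|f\|_\infty\,m^0_U.$$
Together with (1.1), this bounds $\Phi^r_xg$ as claimed. Finally, $m(x,r)J_rh(x)\lesssim h(x)$. For the integral over $U$ this is Lemma 2.2, and for the integral over $D\setminus U$ it is the Lévy system formula. ∎

## 3. Dirichlet heat kernel estimates in arbitrary open sets

Throughout this section $t\le t_0$, and $t_0$ is decreased when necessary. We write $O(t^\infty)$ for a quantity bounded by $c_Nt^N$ for every $N$. Put
$$Q_s=p_D(s,\cdot,\cdot),\quad K=\sum_{n\ge0}K_n,\quad a=w^2,\quad b=t^{1+\kappa},\quad\Lambda=\phi(1/a).$$
Then $b/a=t/b=t^{-\kappa}$, and $t\Lambda\lesssim t^{0.9(1-\delta_2)}$ by (A).

By (2.2), the following hold within distance $R_0$ of $D$:
$$J1\lesssim\Lambda,\qquad J(u,v)\lesssim\Big(1+\frac{|u-u'|}w\Big)^{d+2}J(u',v),\qquad JJ\lesssim\Lambda J.\tag{3.1}$$
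For the last inequality, note that one of the two steps has length at least $|u-v|/2$. We also have
$$P_sJ\lesssim J\quad(s\le2a),\qquad P_a+Q_a\lesssim\Lambda^{-1}J.\tag{3.2}$$
The first bound follows from (3.1). For the second, both $P_a$ and $Q_a$ are at most $ca^{-d/2}$. For $|z|=|u-v|\ge w$ they are at most $c|z|^{-d}\big(a|z|^{-2}+a\phi(|z|^{-2})\big)$. Here $a|z|^{-2}\le\phi(|z|^{-2})/\Lambda$ by concavity of $\phi$, and $a\Lambda\lesssim1$.

### 3.1. Rough bounds and regularity in time

**Lemma 3.1.** *For $s\in[t/2,2t]$ and $u,v\in D$,*
$$t^2m(u)m(v)\lesssim Q_s(u,v)\lesssim t^{-d/2-2}m(u)m(v),$$
$$t^2m^0(u)m^0(v)\lesssim K_2(s,u,v)\le K(s,u,v)\lesssim t^{-d/2-2}m^0(u)m^0(v).$$

*Proof.* The kernels $Q_s$ and $K(s)$ are symmetric semigroups, and both are bounded by $cs^{-d/2}$ for $s\le2t$. We have $Q_s1\le m/s$. Also
$$K(s)=P_s+\int_0^sP_{s'}JK(s-s')\,ds',\tag{3.3}$$
which gives $K(s)1\lesssim P_s1+\Lambda m^0\lesssim m^0/s$. Splitting $s$ into three equal parts proves the upper bounds.

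Let $B_0$ be a ball of radius $r_0/2$ concentric with a ball of radius $r_0$ in $D$. Mark jumps as in Lemma 2.2, with $\rho=R_0$. For $z\in B_0$ and $s\le1$, symmetry gives
$$Q_s(u,z)\ge j(2R_0)\int_0^s\mathbb P_u(\tau_D\wedge\zeta>s')\,\mathbb P_z(\tau_D>s-s')\,ds'\gtrsim\mathbb E_u[\tau_D\wedge\zeta\wedge s]\gtrsim s\,m(u).$$
The last step uses the Markov property at time $\zeta\wedge s$, as in Lemma 2.2. In the same way, $K_1(s,u,z)\gtrsim s\,m^0(u)$. Now use $Q_{2s}=Q_sQ_s$ and $K_2(2s)\ge K_1(s)K_1(s)$, and integrate over $B_0$. ∎

**Lemma 3.2.** *If $|s-t|\le3b$, then $Q_s\asymp Q_t$ and $K(s)\asymp K(t)$ on $D\times D$.*

*Proof.* We first prove Sağlam's inequality [S]. Let $\Pi$ be a nonnegative symmetric kernel that is bounded on $L^2$. Let $f,g\ge0$ be unit vectors, and put $F_k=\langle f,\Pi^kg\rangle$. We claim that
$$F_{k+2}\ge F_k^{1+2/k}.\tag{3.4}$$
Assume $F_k>0$. Let $(Y_0,\dots,Y_k)$ have density $F_k^{-1}f(y_0)\prod_i\Pi(y_i,y_{i+1})\,g(y_k)$. Put $f_i=\Pi^if$, $g_i=\Pi^{k-i}g$ and
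$$\xi_i=\frac{f_{i+1}(Y_{i+1})\,g_i(Y_i)}{f_i(Y_i)\,g_{i+1}(Y_{i+1})},\qquad0\le i<k.$$
By the symmetry of $\Pi$, we have $\mathbb E\xi_i\le F_{k+2}/F_k$. Moreover $\prod_i\xi_i=(A_1A_2)^{-1}$, where $A_1=(g/f_k)(Y_k)$ and $A_2=(f/g_0)(Y_0)$. Both $A_1$ and $A_2$ have mean at most $1/F_k$. The arithmetic–geometric mean, Jensen and Cauchy–Schwarz inequalities now give
$$F_{k+2}/F_k\ge\mathbb E\big[(A_1A_2)^{-1/k}\big]\ge\big(\mathbb E\sqrt{A_1A_2}\big)^{-2/k}\ge F_k^{2/k}.$$
This proves (3.4).

Now let $\Pi_s$ be $Q_s$ or $K(s)$. Let $f$ and $g$ be the functions $\Pi_{t/4}(u,\cdot)$ and $\Pi_{t/4}(v,\cdot)$, normalized in $L^2$. Put $F(s)=\langle f,\Pi_sg\rangle$, which is a constant multiple of $\Pi_{s+t/2}(u,v)$. By Lemma 3.1, $F\gtrsim t^{d/2+4}$ on $[t/4,t]$.

Applying (3.4) to $\Pi_\varepsilon$ and letting $\varepsilon\to0$ shows that $F(s)^{1/s}$ is nondecreasing. Since $(b/t)\log(1/t)\to0$, it follows that
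$$F(s)\lesssim F(s')\qquad\text{for }t/2-6b\le s\le s'\le t/2+3b.$$

By the spectral theorem, $F$ is analytic and bounded by a constant in the disc $|z-t/2|<t/2$. So a Taylor polynomial of sufficiently large fixed degree approximates $F$ on $[t/2-6b,t/2+3b]$ with error $o(t^{d/2+4})$. By the equivalence of norms on polynomials of fixed degree,
$$\sup_{|s-t/2|\le3b}F(s)\lesssim\sup_{t/2-6b\le s\le t/2-3b}F(s)\lesssim\inf_{|s-t/2|\le3b}F(s).\qquad∎$$

**Lemma 3.3.** *For $s\in[t/2,2t]$, $\;K(s)\lesssim K_0(s)+K_1(s)+K_2(s)$.*

*Proof.* We show that for $s\le2t$,
$$\int_0^sJP_{s_1}JP_{s-s_1}J\,ds_1\le\tfrac12JP_sJ+O(t^\infty).\tag{3.5}$$
Let $\ell=t^{1/2-\kappa}$ and $M=(\ell/w)^{d+2}=t^{-2\kappa(d+2)}$. Let $z$ range over the points of $\ell\mathbb Z^d$ within distance $\sqrt d\,\ell$ of $D$, and put $B_z=B(z,2\sqrt d\,\ell)$.

The part of $P_s(u,v)$ with $|u-v|>\ell$ has row sums $O(t^\infty)$. The remaining part is at most $\sum_z1_{B_z}(u)P_s(u,v)1_{B_z}(v)$. Put $H_z(s)=|B_z|^{-1}\langle1_{B_z},P_s1_{B_z}\rangle$. By (3.1), with $s_2=s-s_1$,
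$$JP_{s_1}JP_{s_2}J(u,v)\lesssim M^4\ell^{2d}\sum_{z,z'}J(u,z)J(z,z')J(z',v)\,H_z(s_1)H_{z'}(s_2)+O(t^\infty).$$
By the spectral theorem $H_z$ is log-convex, and $H_z(0)\le1$. Hence
$$H_z(s_1)H_{z'}(s_2)\le H_z(s)^{s_1/s}H_{z'}(s)^{s_2/s}\le H_z(s)+H_{z'}(s).$$
By (3.1) again,
$$\ell^d\sum_{z'}J(z,z')J(z',v)\lesssim M^2\Lambda J(z,v),\qquad\ell^d\sum_zJ(u,z)H_z(s)J(z,v)\lesssim M^2JP_sJ(u,v).$$
The term with $H_{z'}(s)$ is treated symmetrically. So the left side of (3.5) is at most $c\,t\Lambda M^8JP_sJ+O(t^\infty)$. Since $M^8=t^{-0.8(1-\delta_2)}$, we have $t\Lambda M^8\to0$. This proves (3.5).

Apply (3.5) to the first three jumps in $K_{n+1}$, and sum over $n\ge2$. Using $\int_0^{2t}K(s)1\,ds\lesssim m^0$, we obtain
$$\sum_{n\ge3}K_n(s,u,v)\le\tfrac12\sum_{n\ge2}K_n(s,u,v)+O(t^\infty)\,m^0(u)m^0(v).$$
By Lemma 3.1, the last term is at most $cK_2(s,u,v)$. The lemma follows. ∎

### 3.2. Lower bounds

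Call a jump of $S$ *special* if it is larger than $a$ or is $D$-bad. On $D\times D$, the special jumps have intensity $\mathcal N=J'+N'$, where
$$J'=\int_{(a,\infty)}\Gamma_s\,\mu(ds),\qquad N'=\int_{(0,a]}(\Gamma_s-P_s)\,\mu(ds).$$
By Lemma 2.1, $J'\asymp J$ and $\bar\mu:=\mu((a,\infty))\lesssim\Lambda$.

Let $S'_s=s+T'_s$ be obtained from $S$ by deleting the jumps larger than $a$. Decomposing the path at its special jumps gives
$$Q_s=e^{-\bar\mu s}\sum_{n\ge0}\mathbb E\int_{0<s_1<\dots<s_n<s}P_{S'_{s_1}}\mathcal NP_{S'_{s_2}-S'_{s_1}}\mathcal N\cdots\mathcal NP_{S'_s-S'_{s_n}}\,ds_1\cdots ds_n.\tag{3.6}$$
Since $S'$ has drift one, the map $s\mapsto S'_s$ sends Lebesgue measure to Lebesgue measure restricted to the range of $S'$. By (2.5) for $S'$, and by Chebyshev's inequality applied to $e^{T'_{2t}/a}$,
$$\sup_\sigma\mathbb P(\sigma\notin\text{range of }S')\lesssim a\Lambda,\qquad\mathbb P(T'_{2t}>b/2)\lesssim e^{-b/2a}=O(t^\infty).\tag{3.7}$$

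**Lemma 3.4.** $K(t)\lesssim Q_t$ *on $D\times D$.*

*Proof.* In (3.6), keep only the terms $n\le2$ and replace $\mathcal N$ by $J'$. Integrate over $s\in[t-b,t+b]$, and change variables to $\sigma_i=S'_{s_i}$ and $\sigma=S'_s$.

Fix $\sigma_1<\dots<\sigma_n<\sigma$ with $\sigma\in[t,t+b]$. By (3.7), with probability at least $1/2$ all these points lie in the range of $S'$ and $T'_{2t}\le b$. On that event, $S'$ reaches $\sigma$ at a time in $[t-b,t+b]$. Therefore
$$\int_{t-b}^{t+b}Q_s\,ds\gtrsim\int_t^{t+b}(K_0+K_1+K_2)(\sigma)\,d\sigma.$$
Now apply Lemmas 3.2 and 3.3. ∎

### 3.3. Upper bounds

**Lemma 3.5.** $Q_t\lesssim(I+aJ)K(t)(I+aJ)+t^5$ *on $D\times D$.*

*Proof.* *Step 1: reduction to boundedly many special jumps.* By (3.7), from any starting point the probability of a special jump before time $2t$ is at most $c\,t\Lambda$. So the probability of at least $k$ special jumps is at most $(c\,t\Lambda)^k$.

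Let $s\in[t,t+b]$. Consider the part of (3.6) in which $n>n_0$ or $T'_s>b$. In one half of $[0,s]$ there are then more than $n_0/2$ special jumps, or $T'$ increases by more than $b/2$. We bound that half by its probability, using symmetry if it is the second half, and we bound the other half by $\|Q_{s/2}\|_\infty\lesssim t^{-d/2}$. For a sufficiently large fixed $n_0$, this part is at most $ct^5$.

Integrate the remaining part over $s$ and change variables as before. With Lemma 3.2, this gives
$$bQ_t\lesssim\sum_{n\le n_0}\int_{\ell_0+\dots+\ell_n\in[t,t+2b]}P_{\ell_0}\mathcal NP_{\ell_1}\cdots\mathcal NP_{\ell_n}\,d\ell_0\cdots d\ell_n+bt^5.\tag{3.8}$$

*Step 2: a cluster of special jumps acts as one jump.* Put $\mathcal A=\int_0^{2a}P_\ell\,d\ell$. We claim that $\mathcal A\mathcal NJ\lesssim a\Lambda J$. For the part $J'$ of $\mathcal N$, this follows from (3.1) and (3.2).

For $N'$, let $F=J(\cdot,v)$ and $s\le a$. The set of $\ell$ with $\ell<\tau^0_D\le\ell+s$ has length at most $s$. So, by (3.1),
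$$\mathcal A(\Gamma_s-P_s)F(u)=\int_0^{2a}\mathbb E_u[F(W_{\ell+s});\ell<\tau^0_D\le\ell+s]\,d\ell\le s\,\mathbb E_u\sup_{s'\le3a}F(W_{s'})\lesssim sJ(u,v).$$
Since $\int_{(0,a]}s\,\mu(ds)\lesssim a\Lambda$, the claim follows. Combining it with (3.2), we get
$$(\mathcal A\mathcal N)^kP_a\lesssim(a\Lambda)^k\Lambda^{-1}J\lesssim aJ,\qquad1\le k\le n_0.\tag{3.9}$$

*Step 3: conclusion.* In (3.8), call $\ell_i$ *long* if $\ell_i>2a$. At least one $\ell_i$ is long. Fix the set of long indices. We relax the constraint in (3.8) below, so each of the other factors may be integrated to give $\mathcal A$. The long factors are then separated by words of the form $\mathcal N(\mathcal A\mathcal N)^{k-1}$. There may also be an initial word $(\mathcal A\mathcal N)^k$ and a final word $(\mathcal N\mathcal A)^k$.

Using the semigroup property, split off the following pieces from each long factor:

- $P_a$ on its left, if a word precedes it;
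- $P_s$ on its right, averaged over $s\in(0,a)$, if a separating word follows it;
- $P_a$ on its right, if the final word follows it.

The remaining lengths of the long factors add up to a number in $[t-b,t+2b]$, and this is the only constraint we keep. By (3.9), each separating word with its two pieces is at most $a^{-1}(\mathcal A\mathcal N)^kP_a\lesssim J$. By (3.9) and its transpose, the initial and final words with their pieces are at most $caJ$. Hence the sum in (3.8) is at most
$$c\int_{t-b}^{t+2b}(I+aJ)K(\sigma)(I+aJ)\,d\sigma.$$
Lemma 3.2 completes the proof. ∎

**Proof of Theorem 1.2.** Let $U=D\cap B(x,w)$. Define a finite measure $\Theta_x$ on $D$ by
$$\Theta_xf=\Phi^w_x\big(\mathbb E_\cdot f(W_{\tau^0_U})\big)+m(x,w)\,Jf(x).$$
By (2.10) with $f=1_D$ and by (2.4), $\Theta_x$ has mass at most $c\,m(x,w)/a$. Its first part is carried by $\partial B(x,w)$. So (3.1) gives $\Theta_x(I+aJ)\lesssim\Theta_x$.

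We claim that for every finite measure $\nu$ on $D$,
$$Q_t\nu(x)\asymp\Theta_xQ_t\nu,\qquad\Phi^w_xK(t)\nu\asymp\Theta_xK(t)\nu.\tag{3.10}$$

For the first relation, let $f=Q_t\nu$ and $h=\mathbb E_\cdot f(X_{\tau_U})$. For $u\in U$ and $\tau=\tau_U\wedge b$,
$$f(u)=\mathbb E_u\big[Q_{t-\tau}\nu(X_\tau)\big].$$
By (2.3), $\mathbb P_u(\tau_U>b)=O(t^\infty)\,m(u)$. By Lemma 3.1, the event $\{\tau_U>b\}$ therefore contributes $o(f(u))$ both to this expectation and to $h(u)$. Lemma 3.2 now gives $f\asymp h$ on $U$.

By Lemma 3.2 and (3.2), $f\asymp Q_af\lesssim\Lambda^{-1}Jf$. Hence $\Lambda\sup_{B(x,2w)}f\lesssim Jf(x)$ by (3.1), and (2.9) gives $f(x)\lesssim\Theta_xf$. The reverse inequality follows from (2.10), whose error term is $o(f(x))$ by Lemma 3.1.

For the second relation, let $f=K(t)\nu$ and $\tau=\tau^0_U\wedge b$. By (3.3) and the strong Markov property,
$$f(u)=\mathbb E_u\big[K(t-\tau)\nu(W_\tau)\big]+\mathbb E_u\int_0^\tau JK(t-s)\nu(W_s)\,ds,\qquad u\in U.$$
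The event $\{\tau^0_U>b\}$ is negligible as before. By Lemma 3.2 and (3.1),
$$f(u)\asymp\mathbb E_uf(W_{\tau^0_U})+m^0_U(u)\,Jf(x).$$
Apply $\Phi^w_x$ and use (1.1). This proves (3.10).

Using (3.10) at $x$ and then at $y$, we get
$$p_D(t,x,y)\asymp\Theta_xQ_t\Theta_y,\qquad\Theta_xK(t)\Theta_y\asymp\Phi^w_xK(t)\Phi^w_y.$$
By Lemmas 3.4 and 3.5,
$$\Theta_xK(t)\Theta_y\lesssim\Theta_xQ_t\Theta_y\lesssim\Theta_xK(t)\Theta_y+t^5a^{-2}m(x)m(y).$$
The last term is $o(p_D(t,x,y))$ by Lemma 3.1, so it can be absorbed. Lemma 3.3 now gives (1).

For (2), Lemma 3.1 gives $Q_{t_0}(u,v)\asymp m(u)m(v)$. Also $\lambda_1\lesssim1$, because $D$ contains a ball of radius $r_0$. So the normalized first eigenfunction is comparable with $m$. Apply $Q_{t-t_0}$ to the estimate for $Q_{t_0}$. ∎

## 4. Green function estimates

In this section $d\ge3$, and we omit the subscript $D$ from $G$, $G^0$, $\hat G$ and $N$. Since $\vartheta\le1$, we have $G(u,v)\lesssim|u-v|^{2-d}$.

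**Lemma 4.1.** *For $x\in D$ and $\rho>0$:*

*(1) $\int_{B(x,\rho)}G(x,u)\,du\lesssim m(x,\rho)$;*

*(2) $G(x,v)\lesssim m(x,\rho)\rho^{-d}$ if $|v-x|=\rho$;*

*(3) $\displaystyle\iint_{\rho/2<|u-x|\vee|v-x|\le\rho}G(x,u)N(u,v)\,du\,dv\lesssim m(x,\rho)\phi(\rho^{-2})$.*

*Proof.* (1) follows from the strong Markov property at $\tau_\rho$, from (2.4), and from $\|G1_{B(x,\rho)}\|_\infty\lesssim\rho^2$.

(2) Write $G(x,v)=\mathbb E_xG(X_{\tau_{\rho/4}},v)$. By (2.4), the exits landing outside $B(v,\rho/2)$ contribute at most $c\rho^{-2}m(x,\rho)\rho^{2-d}$. By the Lévy system formula, the others contribute at most $c\,m(x,\rho)j(\rho)\rho^2$.

(3) If $|u-x|<\rho/4$, then $N(u,v)\le j(\rho/4)$, and (1) applies. It remains to bound $G(1_AN1)(x)$, where $A=\{u:\rho/4\le|u-x|\le\rho\}$.

Put $q_s(u)=\mathbb P_u(\tau^0_D\le s)$. Then $N1\le\int q_s\,\mu(ds)$ and $G^0q_s=\mathbb E_\cdot[\tau^0_D\wedge s]\le s$. Hence
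$$G^0(1_AN1)\le\int(s\wedge c\rho^2)\mu(ds)\lesssim\eta(\rho).$$
By (2.7) and (2.6), the same uniform bound holds with $G$ in place of $G^0$. Now use the strong Markov property at $\tau_{\rho/4}$ and (2.4). ∎

**Proof of Theorem 1.3.** Write $\Phi_x=\Phi^{r/2}_x$ and $\Phi_y=\Phi^{r/2}_y$. By (2.2) and (2.4), the last integral in the theorem is comparable with
$$\Psi=\sum_\rho m(x,\rho)m(y,\rho)j(\rho),$$
where $\rho$ ranges over the numbers $2^kr\le2R_0$ with $k\ge0$.

*Upper bound.* Let $N_x$ and $N_y$ be the restrictions of $N$ to $B(x,r/4)^2$ and $B(y,r/4)^2$. Put $N_*=N-N_x-N_y$, and expand (2.7) into words in these three kernels. The words that contain $N_*$ sum to at most $GN_*G$. Split every other word at its first $N_y$, if it has one. This gives
$$G\le(I+GN_x)\,G^0\,(I+N_yG)+GN_*G.$$

Let $\nu$ be a measure carried by $B(y,r/2)$. Then $g=G^0\nu$ is harmonic in $D\cap B(x,r/2)$ for killed Brownian motion. So Lemma 4.1(3) and (2.8) give $(I+GN_x)g(x)\lesssim\Phi_xg$. Applying this first at $x$ and then at $y$, we bound the first term by $c\,\Phi_xG^0\Phi_y$.

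In the term $\iint G(x,u)N_*(u,v)G(v,y)\,du\,dv$, put $\rho=|u-x|\vee|v-y|\vee r$.

*Case (1): $|u-v|\ge\rho/16$.* Here $N_*(u,v)\lesssim j(\rho)$. Summing over dyadic ranges of $\rho$ and using Lemma 4.1(1), we get the bound $c\Psi$.

*Case (2): $|u-v|<\rho/16$.* Here $|u-x|\vee|v-x|\asymp\rho$ and $|v-y|\asymp\rho$. For $\rho\ge2r$ this follows from the triangle inequality. For $\rho<2r$ it holds because $(u,v)$ lies in neither $B(x,r/4)^2$ nor $B(y,r/4)^2$. Parts (2) and (3) of Lemma 4.1 again give the bound $c\Psi$.

*Lower bound by $\Psi$.* Let $D_\rho=D\cap B(x,\rho)$ and $\rho\ge r$. Lemma 2.2, applied to $G_{D_{2\rho}}(\cdot,y)$, gives
$$G_{D_{2\rho}}(u,y)\gtrsim j(\rho)\,m(y,\rho)\,\mathbb E_u\tau_{D_{2\rho}},\qquad u\in D_{2\rho}.$$
Taking $u=x$ and $\rho=r$, we get $G(x,y)\gtrsim j(r)m(x,r)m(y,r)$. Taking $u=X_{\tau_\rho}$ and averaging, we get
$$G_{D_{2\rho}}(x,y)-G_{D_\rho}(x,y)\gtrsim j(\rho)\,m(y,\rho)\big(m(x,2\rho)-m(x,\rho)\big).$$
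The left sides, summed over $\rho=2^kr$, add up to at most $G(x,y)$. The same holds with $x$ and $y$ exchanged. By (2.2), $\sum_{\rho'\ge\rho}j(\rho')\lesssim j(\rho)$ along dyadic radii. So summation by parts and (2.4) give $\Psi\lesssim G(x,y)$.

*Lower bound by $\Phi_xG^0\Phi_y$.* Let $U=D\cap B(x,r/2)$, let $N^x$ be the restriction of $N$ to $U\times U$, and put
$$G^x=\sum_{n\ge0}(\hat GN^x)^n\hat G.$$
This is the Green function of $X^D$ killed at its first $D$-bad jump that does not both start and end in $U$. No such jump occurs before $\tau_U$. Hence $G^x\ge G_U$, and for every measure $\nu$ the restriction of $G^x\nu$ to $U$ is excessive for $X^U$. Since $G^x=\hat G+G^xN^x\hat G$, Lemma 2.4 applies with $V=D$, $g=\hat G\nu$ and $h=G^x\nu$. It gives
$$\Phi_x\hat G\nu\lesssim G^x\nu(x).\tag{4.1}$$

Define $N^y$ and $G^y$ in the same way. By (4.1) at $y$, we have $\hat G\Phi_y\lesssim G^y(\cdot,y)=\hat G\nu$, where $\nu=\delta_y+N^yG^y(\cdot,y)$. By (4.1) at $x$,
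$$\Phi_x\hat G\Phi_y\lesssim G^x(I+N^yG^y)(x,y)\le G(x,y).$$
The last inequality holds because the middle expression is a sum of distinct words in the expansion (2.7).

Finally, $\vartheta$ is bounded below on $[0,1]$, and $\int_1^\infty P_s(u,v)ds\lesssim m^0(u)m^0(v)$. Hence
$$G^0(u,v)\lesssim\hat G(u,v)+m^0(u)m^0(v).$$
By (4.1) with $\nu$ equal to Lebesgue measure, $\Phi_xm^0\lesssim\Phi_x\hat G1\lesssim m(x)$, and likewise at $y$. Since $m(x)m(y)\lesssim\Psi\lesssim G(x,y)$, we conclude that $\Phi_xG^0\Phi_y\lesssim G(x,y)$. ∎
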